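# Exact Solvability and Integrals of Motion in $n$ Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exactly solvable quantum Hamiltonians in $n$ dimensions are considered. After a gauge transformation they act triangularly on the monomials in $n$ variables, and their polynomial eigenfunctions are bound states. It is shown that if the energy depends on $d$ independent integer combinations of the quantum numbers, then there are precisely $2n-d$ algebraically independent integrals of motion preserving these states. Nothing is assumed about curvature, symmetry or separation of variables. Such a system is integrable if $d=n$, and it is maximally superintegrable if and only if $d=1$. The existence of the integrals is extended to systems that, like the Coulomb atom, become exactly solvable after a metamorphosis of the coupling constant.

## 1. Introduction

Let
$$H=-\Delta+V \tag{1}$$
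be a Schrödinger operator on an $n$-dimensional Riemannian manifold $\Omega$, for instance a domain in the Euclidean space $E_n$. An integral of motion is a differential operator $X$ with $[H,X]=0$. Integrals $X_1,\dots,X_p$ are *algebraically independent* if the ordered monomials $X_1^{\mu_1}\cdots X_p^{\mu_p}$ are linearly independent. This holds whenever their principal symbols are algebraically independent. The system is *integrable* if it has $n$ independent integrals, $H$ included, that commute with each other. As in [1], we call it *maximally superintegrable* if it has $2n-1$ independent integrals.

The harmonic oscillator and the hydrogen atom share three properties:

1. They are maximally superintegrable.
2. They are exactly solvable, with eigenfunctions that are polynomials up to a gauge factor.
3. Their energies depend on a single principal quantum number.

Tempesta, Turbiner and Winternitz conjectured that in Euclidean space the first property implies the second [2]. Rodríguez and Winternitz verified this for a deformation of the Coulomb problem in $E_n$, and left the precise relation between the two notions as an open problem [3]. The naive converse is false [4], as an oscillator with incommensurate frequencies shows.

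The integrals of exactly solvable systems have so far been found one family at a time. The Calogero–Moser–Sutherland models are exactly solvable [5,6], and their integrals come from the structure of root systems [6–8]. The planar models of [9] were shown to be superintegrable by recurrence relations for separated solutions [10]. In the program of Haschke and Rühl for constructing solvable models, integrability has to be established separately [11]. The closest general result known to us concerns two variables. Krall and Sheffer classified the operators with orthogonal polynomial eigenfunctions whose eigenvalues depend only on the degree [12], and Harnad, Vinet, Yermolayeva and Zhedanov showed that those on the list are superintegrable [13]. In more variables such operators are still being found [14], and a classification was considered out of reach in [15].

The aim of this article is to prove, in every dimension and without any classification, that an exactly solvable system obeys
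$$\text{number of independent integrals}\;+\;\text{number of quantum numbers in the energy}\;=\;2n. \tag{2}$$
In particular, in the presence of property 2, properties 1 and 3 are equivalent. Section 2 gives the definitions, the theorem and examples. In Section 3 the Hamiltonian is brought to a formal normal form, and a positivity property is derived from its symmetry. The integrals are obtained and counted in Section 4. Systems of Coulomb type are treated in Section 5, and Section 6 contains the conclusions.

Several ingredients have precedents. The normal form is a version of the Harish-Chandra series used in [7]. Adjoints are used to bound the length of recurrences in [16]. The dimension count in Lemma 5 goes back to Burchnall and Chaundy [17], and the relation it yields generalizes the closure relation of Odake and Sasaki [18]. Commutativity is deduced from triangularity in [6]. Lemmas 2 and 4, which produce the integrals, appear to be new.

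## 2. Exactly solvable systems and their quantum numbers

We begin with the family of [3]. In the units of (1) it is
$$H=H_0-\frac{\gamma}{r},\qquad H_0=-\Delta+\sum_{i=1}^{n-1}\frac{p_i(p_i-1)}{x_i^2}, \tag{3}$$
on the region $x_1,\dots,x_{n-1}>0$, with $n\ge2$ and $p_i>-\frac12$. For $E=-\kappa^2$, $\kappa>0$, put
$$Q_E=r(H_0-E),\qquad g=e^{-\kappa r}\prod_i x_i^{p_i},\qquad \tau=(r,x_1^2,\dots,x_{n-2}^2,x_n).$$
Then
$$g^{-1}Q_E\,g=\kappa\Big(2x\cdot\nabla+n-1+2\sum_i p_i\Big)-r\Big(\Delta+2\sum_i\frac{p_i}{x_i}\frac{\partial}{\partial x_i}\Big). \tag{4}$$
The last term preserves the polynomials in $\tau$ and lowers the degree of homogeneity in $x$ by one. Hence (4) is triangular on the monomials $\tau^\alpha$. Its diagonal entries are $\kappa(2k+n-1+2\sum p_i)$, where
$$k=\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n .$$
Equating them to $\gamma$ gives the Balmer formula.

Now let $H$ be any second order elliptic operator on an $n$-dimensional manifold $\Omega$ carrying a smooth positive measure. Let $\tau_1,\dots,\tau_n$ and $g$ be smooth, possibly complex, functions such that $g\,d\tau_1\wedge\dots\wedge d\tau_n\ne0$ on a dense open set. Put $R=\mathbb C[\tau_1,\dots,\tau_n]$ and $h=g^{-1}Hg$.

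**Definition.** $H$ is *exactly solvable*, with variables $\tau$ and gauge factor $g$, if the following two conditions hold.

(i) $R$ is closed under complex conjugation, $gR\subset L^2(\Omega)$, and $H$ is symmetric on $gR$.

(ii) There is a vector $w$ with positive, rationally independent components such that, for all $\alpha\in\mathbb N^n$,
$$h\,\tau^\alpha=\varepsilon(\alpha)\,\tau^\alpha+\sum_{w\cdot\beta<w\cdot\alpha}c_{\alpha\beta}\,\tau^\beta. \tag{5}$$

Thus $h$ preserves the flag of spaces $R_N=\operatorname{span}\{\tau^\alpha:w\cdot\alpha\le N\}$, which grows by one monomial at a time, and its eigenvalues $\varepsilon(\alpha)$ can be read off. Rational independence is only a normalization: if $h$ is triangular for some positive weights with ties broken lexicographically, a small perturbation of the weights gives (5). For example, (ii) holds whenever $h$ lies in the enveloping algebra of the triangular affine Lie algebra spanned by $\partial_i$ and $\tau_i\partial_j$, $i\le j$, where $\partial_i=\partial/\partial\tau_i$.

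A differential operator that preserves $R$ has polynomial coefficients in $\tau$. It follows that $\varepsilon$ is a polynomial of degree at most two. Define
$$K=\{s\in\mathbb Z^n:\ \varepsilon(\alpha+s)=\varepsilon(\alpha)\ \text{for all }\alpha\},\qquad d=n-\operatorname{rank}K. \tag{6}$$
Then $\mathbb Z^n/K\cong\mathbb Z^d$. The energy is a function of $d$ integer combinations of the $\alpha_i$, and of no fewer. We say that $H$ has *$d$ quantum numbers*. Through Section 4, integrals are required to preserve the space $gR$ spanned by the bound states.

**Theorem 1.** *Let $H$ be exactly solvable in $n$ dimensions, with $d$ quantum numbers.*

(a) *There are $2n-d$ integrals, $H$ among them, with algebraically independent principal symbols. They can be chosen to be noncommutative polynomials in $H,\tau_1,\dots,\tau_n$.*

(b) *No set of more than $2n-d$ integrals is algebraically independent.*

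(c) *If $d=n$, all integrals commute with each other.*

**Corollary.** *An exactly solvable system is maximally superintegrable if and only if its energy depends on a single principal quantum number, that is, $d=1$. It is integrable if $d=n$, and always if $n=2$.*

For $n=2$ the last assertion holds because $H$ and any second independent integral commute. Here are some cases covered by the theorem.

1. Let a second order elliptic operator in $n$ variables have a basis of orthogonal polynomial eigenfunctions, ordered by degree, with eigenvalues depending only on the degree. Positive integer weights are allowed. Then $d=1$, so the operator is maximally superintegrable. This extends the elliptic cases of [13] to all $n$.

2. For the trigonometric Sutherland model of any root system, with nonnegative multiplicities, take for $\tau_i$ the orbit sums of the fundamental weights $\varpi_i$. Then $\varepsilon(\alpha)=|\sum\alpha_i\varpi_i+\varrho|^2$ for a fixed vector $\varrho$ [7], so $d=n$. The theorem gives a new proof of the integrability of these models [8].

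3. The planar models of [9] with integer index $k$ have $\varepsilon$ linear in $\alpha_1+k\alpha_2$. So $d=1$, and their superintegrability follows.

4. Consider the $O(D)$-invariant states of $N\le D$ oscillators with positions $y_a\in E_D$ and frequencies $\omega_a$. The variables are $\tau_{ab}=y_a\cdot y_b$, and for $N\ge2$ the configuration space is curved. Here $\varepsilon$ is linear with coefficients $2(\omega_a+\omega_b)$. There are exactly $N(N+1)-d$ independent integrals, where $d$ is the rank of the frequencies over $\mathbb Q$.

## 3. Normal form of the exactly solvable Hamiltonian

We give $R$ the inner product of $gR\subset L^2(\Omega)$. Since $h$ is symmetric on each $R_N$, it is diagonalizable on $R$, with orthogonal eigenspaces. As $h$ is not a scalar, $\varepsilon$ is not constant.

Let $\mathcal B$ be the algebra generated by $h$ and $R$. Every $X\in\mathcal B$ has an adjoint $X^*\in\mathcal B$ on $R$, because $h^*=h$ and $f^*=\bar f$ for $f\in R$.

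### 3.1 Formal diagonalization

Put $\theta_i=\tau_i\partial_i$. A differential operator with polynomial coefficients can be written uniquely as
$$X=\sum_{s\in\mathbb Z^n}\tau^s c_s(\theta),\qquad\text{so that}\qquad X\tau^\alpha=\sum_s c_s(\alpha)\,\tau^{\alpha+s}. \tag{7}$$
We call $s$ a *shift* of $X$ if $c_s\neq0$, and we call $w\cdot s$ the *height* of $s$.

Let $\mathcal F$ be the ring of series (7) in which the $c_s$ are rational functions and only finitely many terms lie above any given height. Multiplication follows the rule $c(\theta)\tau^s=\tau^sc(\theta+s)$. A nonzero $X\in\mathcal F$ has a unique term of greatest height, its *leading term*. We denote that height by $\operatorname{ht}X$ and put $\operatorname{ht}0=-\infty$. Heights add under multiplication, and geometric series show that $\mathcal F$ is a division ring.

By (5), $h$ equals $\varepsilon(\theta)$ plus finitely many terms with shifts $-u$, where $w\cdot u>0$. Let $\mathcal C$ be the set of all sums of these vectors $u$, including $0$. It has only finitely many elements below any given height.

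To compare series with operators on $R$, fix a finite set $F\subset\mathbb Z^n$ and a number $L\ge0$. Let $R_\alpha(F,L)$ be the span of the monomials $\tau^{\alpha+s}\in R$ with $s\in F-\mathcal C$, taken modulo those with $w\cdot s<-L$. This is a subquotient of $R$ on which $h$ acts, so $h$ is diagonalizable on it. If all entries of $\alpha$ are large, it has a basis indexed by the finite set
$$\{s\in F-\mathcal C:\ w\cdot s\ge-L\}.$$
A series $Z$ with shifts in $-\mathcal C$ defines a matrix $Z(\alpha)$ in this basis, with entries $c_{s'-s}(\alpha+s)$. These entries are rational in $\alpha$, and $(ZZ')(\alpha)=Z(\alpha)Z'(\alpha)$.

A statement holds for *generic* $\alpha\in\mathbb N^n$ if it holds off the zero set of some nonzero polynomial. Of the $\dim R_N\sim\text{const}\cdot N^n$ exponents with $w\cdot\alpha\le N$, this excludes only $O(N^{n-1})$.

**Lemma 1.** *There is a series $S$ with leading term $1$ and shifts in $-\mathcal C$ such that $S^{-1}hS=\varepsilon(\theta)$.*

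*Proof.* Go through the nonzero $u\in\mathcal C$ in order of increasing height. Suppose that $h$ has been conjugated to $\varepsilon(\theta)+\tau^{-u}c(\theta)$ plus lower terms. A further conjugation by $1+\tau^{-u}b(\theta)$ replaces $c$ by
$$c+\big(\varepsilon(\theta-u)-\varepsilon(\theta)\big)b$$
and leaves the higher terms unchanged. If $u\notin K$, we choose $b$ so that this vanishes.

If $u\in K$, then $c=0$ already. Otherwise, for generic $\alpha$, the matrix of $h$ on $R_\alpha(\{0\},w\cdot u)$ would be similar to a diagonal matrix plus the single entry $c(\alpha)\neq0$. That entry joins the indices $0$ and $-u$, whose diagonal entries are equal, so $h$ would have a Jordan block.

The product of the successive conjugating factors converges in $\mathcal F$. ∎

For an operator $X$ and a class $\nu\in\mathbb Z^n/K$, let $X_\nu$ be the sum of those terms of $S^{-1}XS$ whose shifts lie in $\nu$. We call $X_\nu$ the *$\nu$-component* of $X$. Conjugation by $S$ does not change leading terms, and
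$$(XY)_\nu=\sum_\mu X_\mu Y_{\nu-\mu},\qquad [h,X]_\nu=\delta_\nu X_\nu,\qquad \delta_\nu=\varepsilon(\theta)-\varepsilon(\theta-\nu). \tag{8}$$
By (6), the polynomials $\delta_\nu$ are pairwise distinct, and $\delta_0=0$. So $X$ commutes with $h$ if and only if $X_0$ is its only component.

The series with shifts in $K$ form a division ring $\mathcal F_0$, and every $\delta_\nu$ lies in its centre.

### 3.2 Positivity

The component $Y_0$ is a formal time average of $Y$. The next lemma says that the average of a positive operator cannot be small.

**Lemma 2.** *If $X\in\mathcal B$ is nonzero, then $\operatorname{ht}(X^*X)_0\ge0$. In particular, $\operatorname{ht}X\ge-\operatorname{ht}X^*$.*

*Proof.* Put $Y=X^*X$. Let $F$ be the set of shifts of $Y$, and let $L>0$ bound their heights from above. Let $\pi_\lambda$ be the projections onto the eigenspaces of $h$ in $R$, and put
$$\overline Y=\sum_\lambda\pi_\lambda Y\pi_\lambda .$$
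On each $R_N$ the projection $\pi_\lambda$ is a polynomial in $h$. Therefore $\overline Y\tau^\alpha$ is a combination of monomials $\tau^{\alpha+s}$ with $s\in F-\mathcal C$. Both $Y$ and $\overline Y$ induce maps $R_\alpha(\{0\},L)\to R_\alpha(F,0)$.

Suppose that $\operatorname{ht}Y_0<0$. For generic $\alpha$, the matrices $S(\alpha)$ diagonalize $h$ on these two spaces. The eigenvalues are $\varepsilon(\alpha+s)$, and two of them coincide only if their indices are congruent modulo $K$. In the diagonalizing bases, the map induced by $\overline Y$ is therefore given by the matrix of $Y_0$. This matrix leads from indices of height $\le0$ to indices of height $\ge0$, so it vanishes.

The negative heights in $F-\mathcal C$ are bounded away from zero. Hence there is $\eta>0$ such that, for generic $\alpha$,
$$\overline Y\tau^\alpha\in R_{w\cdot\alpha-\eta}. \tag{9}$$

Let $T$ be the restriction of $\overline Y$ to $R_N$, followed by the orthogonal projection onto $R_N$. For $v\in R_N$,
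$$\langle Tv,v\rangle=\sum_\lambda\|X\pi_\lambda v\|^2 .$$
Thus $T$ is positive semidefinite, and $\ker T\subset\ker X$. Let $\tau^sc(\theta)$ be the leading term of $X$. The leading monomial $\tau^\alpha$ of any element of $\ker X$ satisfies $c(\alpha)=0$. Hence the rank $q$ of $T$ is $\dim R_N-O(N^{n-1})$.

Write $T$ as a matrix in the monomial basis. The sum of its principal $q\times q$ minors is the product of its nonzero eigenvalues, so one of these minors is nonzero. Consequently there are a set $J$ of $q$ exponents and a permutation $\phi$ of $J$ such that $T_{\phi(\alpha),\alpha}\ne0$ for all $\alpha\in J$. Since $\phi$ is a permutation,
$$\sum_{\alpha\in J}w\cdot\big(\phi(\alpha)-\alpha\big)=0. \tag{10}$$

Every term in (10) is at most $L$. Indeed, if $w\cdot\alpha\le N-L$ then $T\tau^\alpha=\overline Y\tau^\alpha$, and otherwise $w\cdot\phi(\alpha)\le N<w\cdot\alpha+L$. By (9), all but $O(N^{n-1})$ of the terms are at most $-\eta$. As $q$ is of order $N^n$, the sum is negative for large $N$. This contradiction proves the first statement.

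The second follows from $\operatorname{ht}X^*+\operatorname{ht}X=\operatorname{ht}Y\ge\operatorname{ht}Y_0$. ∎

## 4. Integrals of motion of the exactly solvable system

Let $\mathcal A$ be the algebra of elements of $\mathcal B$ that commute with $h$. We identify $Z\in\mathcal A$ with $Z_0\in\mathcal F_0$.

Let $V^k_m$ be the span of the products
$$h^{j_0}f_1h^{j_1}\cdots f_kh^{j_k},\qquad f_i\in\{1,\tau_1,\dots,\tau_n,\bar\tau_1,\dots,\bar\tau_n\},\qquad j_0+\dots+j_k\le m, \tag{11}$$
and put $V^k=\bigcup_mV^k_m$. These spaces exhaust $\mathcal B$ and are closed under taking adjoints. They satisfy
$$V^k_mV^{k'}_{m'}\subset V^{k+k'}_{m+m'},\qquad [h,V^k_m]\subset V^k_{m+1}.$$
Let $a$ be the largest height of the functions $f_i$ allowed in (11). By Lemma 2,
$$-ka\le\operatorname{ht}X\le ka\qquad\text{for all nonzero }X\in V^k. \tag{12}$$

### 4.1 Existence of integrals

**Lemma 3.** *There are an integer $\ell\ge1$ and positive constants $c$ and $C_k$ such that, for all $k,m\ge1$,*
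$$\dim V^k_m\le C_km^\ell,\qquad \dim V^n_m\ge c\,m^\ell .$$

*Proof.* Let $\Lambda_1$ be the span of $1$, $\varepsilon(\theta)$ and the first derivatives of $\varepsilon$. Since $\varepsilon$ has degree at most two, $\Lambda_1$ contains every translate $\varepsilon(\theta+s)$. Let $\Lambda_m$ be the span of the products of $m$ elements of $\Lambda_1$. By Hilbert's theorem, $\dim\Lambda_m$ lies between two positive multiples of $m^\ell$, where $\ell\ge1$ is the transcendence degree of the algebra generated by $\Lambda_1$.

Conjugate (11) by $S$, so that $h$ becomes $\varepsilon(\theta)$. Expand each $S^{-1}f_iS$ as a series, and discard all terms of the product whose height is below $-ka$. Only finitely many choices of one term from each factor survive, and they do not depend on the exponents $j_i$. Moving the powers of $\varepsilon$ to the right, each choice contributes a fixed monomial $\tau^sb(\theta)$ times an element of $\Lambda_m$. By (12), this truncation is injective on $V^k$. The upper bound follows.

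The product $h^{j_0}\tau_1h^{j_1}\cdots\tau_nh^{j_n}$ has leading term
$$\tau_1\cdots\tau_n\prod_{i=0}^n\varepsilon(\theta+u_i)^{j_i},\qquad u_i=e_{i+1}+\dots+e_n,$$
where the $e_i$ are the unit vectors. The polynomials $\varepsilon(\theta+u_i)$, together with $1$, span $\Lambda_1$. So these leading coefficients span $\Lambda_m$, which gives the lower bound. ∎

We now compare the kernel of $\operatorname{ad}h=[h,\,\cdot\,]$ with its cokernel. Lemma 2 makes the cokernel large, and Lemma 3 forces the kernel to be almost as large.

**Lemma 4.** *There is $c'>0$ such that $\dim(\mathcal A\cap V^{2n}_m)\ge c'm^\ell$ for infinitely many $m$.*

*Proof.* For $Y\in\mathcal B$, let $t(Y)$ be the sum of the terms of $Y_0$ of height $\ge0$. By (8), $t$ vanishes on every commutator $[h,Y]$. By Lemma 2, $t(X^*X)\ne0$ whenever $X\ne0$.

For $Y\in V^n$, let $Y^\flat$ be the sum of the terms of $S^{-1}YS$ of height $\ge-na$. Only finitely many shifts occur in all these truncations. They therefore span a finite dimensional left vector space over $\mathbb C(\theta)$. Choose $Y^{(1)},\dots,Y^{(q)}\in V^n_{m_0}$, for some $m_0$, whose truncations span it.

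For $X\in V^n$, the expression $t(YX)$ depends only on $Y^\flat$, and it does so left linearly over $\mathbb C(\theta)$. If $t(Y^{(i)}X)=0$ for all $i$, then $t(X^*X)=0$, and hence $X=0$. Thus the map $X\mapsto\big(t(Y^{(i)}X)\big)_i$ is injective on $V^n$. Writing $W_m=V^{2n}_m$, we obtain
$$\dim t(W_{m+1})\ge\frac1q\dim V^n_{m+1-m_0}\ge c''m^\ell$$
for some $c''>0$ and all large $m$.

Since $[h,W_m]\subset W_{m+1}\cap\ker t$, it follows that
$$\dim(\mathcal A\cap W_m)=\dim W_m-\dim[h,W_m]\ \ge\ c''m^\ell-\big(\dim W_{m+1}-\dim W_m\big). \tag{13}$$
For every $M$ there is an $m$ with $M\le m<2M$ for which the last bracket is at most $\dim W_{2M}/M$. By Lemma 3 this is $O(M^{\ell-1})$, and the lemma follows from (13). ∎

### 4.2 Closure of the Heisenberg equations

The algebra $\mathcal A$ is a subalgebra of the Weyl algebra, which is a domain of polynomial growth. A domain with no free subalgebra on two generators satisfies the Ore conditions [19, Ch. 4]. Hence the fractions $Z^{-1}Z'$, with $Z,Z'\in\mathcal A$ and $Z\ne0$, form a division ring $\mathbb A\subset\mathcal F_0$. Finitely many such fractions have a common left denominator.

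**Lemma 5.** *Every $X\in\mathcal B$ satisfies a relation*
$$\sum_{j=0}^qZ_j\,(\operatorname{ad}h)^jX=0, \tag{14}$$
*with $Z_j\in\mathcal A$ not all zero. Moreover, $X$ has only finitely many nonzero components, and $X_0\in\mathbb A$.*

*Proof.* Let $X\in V^k_{m_0}$. The left side of (14) defines a linear map
$$(\mathcal A\cap V^{2n}_m)^{q+1}\longrightarrow V^{2n+k}_{m+m_0+q}.$$
Fix $q$ with $(q+1)c'>C_{2n+k}$. For large $m$ as in Lemma 4, the source has larger dimension than the target. This proves (14).

Put $P(z)=\sum Z_jz^j$. By (8), the $\nu$-component of (14) reads $P(\delta_\nu)X_\nu=0$. Thus $P(\delta_\nu)=0$ whenever $X_\nu\ne0$. A nonzero polynomial over the division ring $\mathcal F_0$ has only finitely many central roots. So $X$ has finitely many components.

Divide $P$ by the largest possible power of $z$, obtaining $P_1$ with $P_1(0)\neq0$. Then $P_1(\delta_\nu)=0$ for all $\nu\ne0$ with $X_\nu\neq0$. The operator $P_1(\operatorname{ad}h)X\in\mathcal B$ therefore has the single component $P_1(0)X_0$. It belongs to $\mathcal A$, and so $X_0\in\mathbb A$. ∎

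**Lemma 6.** *A subset of $V^k$ that is left linearly independent over $\mathcal A$ has $O(k^d)$ elements as $k\to\infty$.*

*Proof.* The operator $\tau_i$ has a nonzero component in the class of $e_i$. By the proof of Lemma 5, the central element $\delta_{e_i}$ is a root of a nonzero polynomial over $\mathbb A$. Hence
$$\mathbb A'=\mathbb A[\delta_{e_1},\dots,\delta_{e_n}]\subset\mathcal F_0$$
has finite left dimension $b$ over $\mathbb A$, and it is a division ring. It contains every $\delta_\nu$, because $\delta_\nu$ is a linear combination of $1$ and the $\delta_{e_i}$.

For $X,Y\in\mathcal B$ and $j\ge0$, equation (8) and Lemma 5 give
$$\sum_\nu\delta_\nu^{\,j}\,X_\nu Y_{-\nu}=\big(((\operatorname{ad}h)^jX)\,Y\big)_0\in\mathbb A .$$
The sum is finite and the $\delta_\nu$ are distinct. Inverting a Vandermonde matrix, we obtain
$$X_\nu Y_{-\nu}\in\mathbb A'\qquad\text{for all }\nu. \tag{15}$$

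Let $\Sigma_k$ be the set of classes $\nu$ such that $X_\nu\neq0$ for some $X\in V^k$, and $Y_{-\nu}\ne0$ for some $Y\in\mathcal B$. The functions $f_i$ in (11) have finitely many components, so $\Sigma_k$ lies in a ball of radius $O(k)$ in $\mathbb Z^n/K\cong\mathbb Z^d$. Thus $|\Sigma_k|=O(k^d)$.

For each $\nu\in\Sigma_k$, fix one such operator $Y=Y^{(\nu)}$. By (15) we have a left $\mathcal A$-linear map
$$\mathcal AV^k\longrightarrow(\mathbb A')^{\Sigma_k},\qquad X\longmapsto\big(X_\nu\,Y^{(\nu)}_{-\nu}\big)_{\nu\in\Sigma_k}.$$
This map is injective. Indeed, if $X\ne0$, then $(XX^*)_0\ne0$ by Lemma 2. So there is a class $\nu$ for which both $X_\nu$ and $(X^*)_{-\nu}$ are nonzero. This class lies in $\Sigma_k$, and $X_\nu Y^{(\nu)}_{-\nu}\neq0$.

Clearing denominators shows that an $\mathcal A$-independent set is mapped to an $\mathbb A$-independent one. It therefore has at most $b\,|\Sigma_k|$ elements. ∎

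### 4.3 The number of integrals

*Proof of Theorem 1.* (a) Let $\xi_i$ be the symbol of $\partial_i$, and let $\sum a^{ij}\xi_i\xi_j$ be the principal symbol of $h$. The $2n$ operators $\tau_i$ and $[h,\tau_i]$ belong to $V^1$. Their principal symbols are $\tau_i$ and $2\sum_ja^{ij}\xi_j$. Since $\det(a^{ij})\not\equiv0$, these form a transcendence basis of $\mathbb C(\tau,\xi)$.

Let $p$ be the transcendence degree of the field generated by the principal symbols of the elements of $\mathcal A$. We can choose $2n-p$ of the above $2n$ operators whose symbols are algebraically independent over this field. The ordered monomials of degree at most $k$ in the chosen operators lie in $V^k$, and their number is of order $k^{2n-p}$. They are left linearly independent over $\mathcal A$, because the part of highest order in a relation would be an algebraic relation among the symbols. Lemma 6 gives $2n-p\le d$.

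The symbol of $h$ can therefore be completed to $2n-d$ algebraically independent symbols of elements of $\mathcal A$. Conjugating back by $g$ turns these elements into polynomials in $H$ and the $\tau_i$.

(b) Let $X$ be a differential operator with polynomial coefficients that commutes with $h$, and let $\tau^sc(\theta)$ be its leading term. The term of $[h,X]$ with shift $s$ is $\tau^s\big(\varepsilon(\theta+s)-\varepsilon(\theta)\big)c(\theta)$. Hence $s\in K$.

Suppose that $X_1,\dots,X_p$ are algebraically independent integrals. Their ordered monomials of degree at most $m$ span a space whose dimension is of order $m^p$. The leading terms of the elements of this space have $s\in K$, $|s|=O(m)$ and $\deg c=O(m)$. Filtering the space by height shows that its dimension is $O(m^{n-d}\cdot m^n)$. Hence $p\le2n-d$.

(c) If $d=n$, then $K=0$. By (b), every nonzero integral has a leading term $c(\theta)$, of height zero. The commutator of two integrals is an integral of negative height, so it vanishes. ∎

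## 5. Systems of Coulomb type

For the family (3), the exactly solvable operator is $Q_E$ rather than $H$, and the coupling constant $\gamma$ is its eigenvalue. This exchange is the metamorphosis of the coupling constant [20]. The integrals of Theorem 1 can be carried through it, because they are polynomials in the Hamiltonian and the variables. The substitution used below is the standard one [21].

**Theorem 2.** *Let $H_0$ be a Schrödinger operator on $\Omega$, and let $\rho>0$ be smooth. Suppose that, for uncountably many $E$, the operator $Q_E=\rho(H_0-E)$ is exactly solvable in $L^2(\Omega,\rho^{-1}dx)$, with at most $d$ quantum numbers and with variables $\tau$ that do not depend on $E$. The gauge factor may depend on $E$. Then, for all but countably many $\gamma$, the operator*
$$H=H_0-\frac{\gamma}{\rho}$$
*commutes with $2n-d$ algebraically independent differential operators, $H$ among them.*

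*Proof.* Consider the noncommutative polynomials of degree at most $m$ in $Q_E$ and the $\tau_i$. Commuting with $Q_E$ is a finite linear system for their coefficients, and its matrix is polynomial in $E$. Outside a finite set of values of $E$, every solution extends to a solution that depends polynomially on $E$. Choose a value $E_0$ that avoids these sets for all $m$ and for which $Q=Q_{E_0}$ satisfies the hypothesis.

Theorem 1 gives integrals $Q,X_2,\dots,X_{2n-d}$ of $Q$ with algebraically independent symbols. Each $X_j$ extends to a family
$$X_j(E)=\sum_lX_{jl}E^l,\qquad [Q_E,X_j(E)]=0.$$
Put $\widehat X_j=\sum_lX_{jl}H^l$. Since $Q_E-\gamma=\rho(H-E)$, we have
$$(H-E)X_j(E)=\rho^{-1}X_j(E)\,\rho\,(H-E).$$
Write both sides with the powers of $E$ on the right, and replace $E$ by $H$. The right side becomes zero and the left side becomes $[H,\widehat X_j]$. So $\widehat X_j$ commutes with $H$.

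Suppose that there is a nontrivial relation $\sum_\mu\widehat X^\mu P_\mu(H)=0$, where the $\widehat X^\mu$ are ordered monomials and the $P_\mu$ are polynomials. Cancelling factors $H-E_0$, we may assume that not all $P_\mu(E_0)$ vanish.

Let $J$ be the left ideal of differential operators generated by $H-E_0$, or equivalently by $Q-\gamma$. We have $\widehat X_j\equiv X_j$ modulo $J$, and $JX_j\subset J$. Therefore
$$\sum_\mu P_\mu(E_0)X^\mu\in J. \tag{16}$$

In a coordinate chart, divide the $X^\mu$ by $Q-\gamma$, so that the remainders have order at most one in the first coordinate derivative. These remainders are polynomial in $\gamma$, and (16) says that they are linearly dependent.

If this happened for infinitely many $\gamma$ with a fixed bound on $|\mu|$, the remainders would be dependent over $\mathbb C[\gamma]$. We would then have an identity
$$\sum_\mu X^\mu c_\mu(\gamma)=Y(\gamma)(Q-\gamma),$$
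polynomial in $\gamma$, with the $c_\mu$ not all zero. Replacing $\gamma$ by $Q$ would give $\sum X^\mu c_\mu(Q)=0$, contrary to the independence of the symbols. Hence only countably many $\gamma$ are exceptional. ∎

For the family (3) we have $\rho=r$ and, by (4), $d=1$. Dilations rescale $\gamma$, so no $\gamma\ne0$ is exceptional. Its maximal superintegrability thus follows from formula (4) alone.

The same argument applies to the Coulomb–Calogero system of any nontrivial finite reflection group, with nonnegative multiplicities. The variables are the basic invariants, with $r$ in place of $r^2$. Maximal superintegrability of these systems was proved by Feigin and Hakobyan using a Dunkl version of the Laplace–Runge–Lenz vector [22].

## 6. Conclusions

Exact solvability, in the sense of Section 2, forces the existence of integrals of motion and fixes their number by the rule (2). An exactly solvable system is maximally superintegrable precisely when its spectrum has a principal quantum number. This is a corrected converse of the conjecture of [2], valid in all dimensions and on curved spaces as well as flat ones. The proof uses only triangularity and the positivity of the inner product.

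The result has three limits. It does not decide when superintegrability implies exact solvability. It does not cover operators that preserve a flag of polynomial spaces but cannot be made triangular on monomials. Finally, for $n\ge3$ and $d<n$ it does not assert that $n$ of the integrals can be chosen to commute with each other.
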